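\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hyp}[lemma]{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sd}{{:}}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of the structure theorem\\
for permutation groups of fixity $4$}
\end{center}
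\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent Abstract:

Baumeister, H\"ahndel, Magaard, M\"oller and Waldecker have described the
generalised Fitting subgroup of a finite transitive permutation group of
fixity $4$. We give a shorter proof of their theorem. It needs the list of
simple groups of fixity at most $4$, to which the statement refers, but no
other result on groups of small fixity and no computer calculation.

\medskip
\noindent Keywords:

Fixity, fixed points, Fitting subgroup, components

\section{Introduction}

The \textbf{fixity} of a group action is the largest number of points fixed
by a non-identity element. Transitive groups of fixity $1$ are Frobenius
groups. Questions on Weierstrass points led Magaard and Waldecker to study
fixity $2$ and $3$ (\cite{MW2,MW3}, with corrections in \cite{HW,HMW}). The
simple groups of fixity $4$ are determined in \cite{BHMSW}. The general case
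is Theorem~1.1 of \cite{Source}, which we prove again here.

All groups are finite. We write $F(G)$ for the Fitting subgroup and $E(G)$ for
the layer. The groups $C_n$, $D_n$, $SD_n$ and $E_n$ are cyclic, dihedral,
semi-dihedral and elementary abelian of order $n$. Split and non-split
extensions are written $A\sd B$ and $A^{\cdot}B$.

\begin{thm}\label{main}
Let $G$ act faithfully, transitively and with fixity $4$ on $\Omega$. Let
$\alpha\in\Omega$ and put $H=G_\alpha$, $F=F(G)$ and $E=E(G)$. Then one of the
following holds, and every case occurs.
\begin{enumerate}[(1)]
\item $F\cap H\ne1$ and $E=1$, and (a) or (b) holds.
 \begin{enumerate}[(a)]
 \item $F$ is a $2$-group of sectional rank at most $4$, it acts faithfully
 and with fixity $4$ on $\alpha^F$, and $|H|$ divides $2^3\cdot3^2$.
 \item $|\Omega|\le28$, and $G$ and $F$ are as in Table~\ref{small}.
 \end{enumerate}
\item $F$ is semi-regular. All Sylow subgroups of $H$ have rank $1$, or
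$F=O_2(G)\times O_3(G)$. Moreover, one of (a)--(e) holds.
 \begin{enumerate}[(a)]
 \item $E=1$.
 \item $E$ is semi-regular. Either $E\cong\Alt_5$ and $H$ is $C_2$, $E_4$,
 $C_4$, $\Sym_3$ or $\Alt_4$, or $E\cong\SL_2(5)$ and $H$ is $C_2$, $E_4$ or
 $C_4$.
 \item $E$ has fixity $2$ on $\alpha^E$, it is $\PSL_2(q)$, $\Sz(q)$ or
 $\PSL_3(4)$, and
  \begin{enumerate}[(i)]
  \item $F=1$ and $G$ is almost simple, or
  \item $|F|=2$ and $G=A\times F$, where $A$ is almost simple and has two
  orbits, with fixity $2$ on each, or
  \item $|F|=2$ and $E$ is $\Alt_5$ or $\PSL_2(7)$.
  \end{enumerate}
 \item $E$ has fixity $3$ on $\alpha^E$, $E\cong\Alt_6$, $F=1$, and
  \begin{enumerate}[(i)]
  \item $|\Omega|=6$ and $G\cong\Sym_6$, or
  \item $|\Omega|=12$ and $G$ is $\M_{10}$, $\PGL_2(9)$ or $\Aut(\Alt_6)$.
  \end{enumerate}
 \item $E$ has fixity $4$ on $\alpha^E$, and
  \begin{enumerate}[(i)]
  \item $F=1$ and $E$ has an entry in the last column of Table~\ref{simple},
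  or
  \item $|F|=2$, $E\cong\PSL_2(q)$ with $q\ge7$ odd, and $E\cap H$ is
  $C_{(q-1)/4}$ or $E_q\sd C_{(q-1)/4}$ if $q\equiv1\pmod 4$, and
  $C_{(q+1)/4}$ if $q\equiv-1\pmod 4$, or
  \item $|F|=2$ and $E$ is $\SL_2(q)$ with $q$ odd, $C_2.\Sz(8)$ or
  $C_2.\PSL_3(4)$, or
  \item $|F|=4$, and either $G\cong\SL_2(5)\sd C_2$ and $H$ is $\Sym_3$ or
  $D_{10}$, or $G\cong\GL_2(5)$ and $H\cong C_5\sd C_4$.
  \end{enumerate}
 \end{enumerate}
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{Source} the rank condition in (2) is printed for the
Sylow subgroups of $G$. This is a misprint: Lemma~4.10 there proves it for
$H$, and Example~\ref{exreg} shows that it fails for $G$.

The proof in \cite{Source} searches the libraries of transitive groups of
degree at most $28$ and of primitive groups of degree at most $64$. It also
uses Ronse's theorem on involutions with few fixed points \cite{Ronse},
Fukushima's solubility theorem, the theorems on components for fixity $2$ and
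$3$, and three inductions on minimal counterexamples. We need none of these.
There are three main changes.
\begin{itemize}
\item A subgroup that fixes a point non-trivially has at most seven orbits in
the corresponding orbit of its normaliser (Lemma~\ref{seven}). This one count
bounds $|\Omega|$, the odd part of $|H|$ and, together with an argument on
inverted elements, the sectional rank.
\item In Case (1)(b) the kernels of $F$ on its orbits are almost disjoint.
This determines $F$, and then $G$, by hand.
\item Uniqueness of the component is proved directly, and all non-simple
components are treated in a single lemma.
\end{itemize}

We keep the case division of \cite{Source}. We also take from it
Lemma~\ref{basic}, the diagonal subgroup in Proposition~\ref{one} (see also
\cite{HW}), the comparison of stabilisers in Lemma~\ref{pairs}, much of the
argument for Lemma~\ref{three}, and most of the examples. Lemma~\ref{seven}
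generalises the count in \cite[Lemma 4.8]{Source}, and Lemma~\ref{quot}
generalises a lemma of \cite{HW} on central subgroups.

Table~\ref{small} contains the $28$ groups in the group column of
\cite[Table 2]{Source}. The stabilisers recorded there are not part of the
theorem, and we do not list them. Our notation is as follows. If $P$ has a
distinguished subgroup $C$ of index $2$, then
\[
\Alt_4\sd P=\{(g,u)\in\Sym_4\times P\mid g\in\Alt_4\Leftrightarrow u\in C\}.
\]
For $P=D_8$ we take $C\cong E_4$. The choice $P=\Sym_4$ gives the group
$(\Alt_4\times\Alt_4)\sd C_2$. We put $R=\mathbb Z[\omega]/(4)\cong C_4\times
C_4$, where $\omega^2+\omega+1=0$, and write $\sigma$ for conjugation
$a\mapsto\bar a$ on $R$. In the last row the normal subgroup $E_8$ is
$2R\sd\gen{-1}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|p{9.3cm}}
$F$ & $G$\\ \hline\hline
$E_4$ & $\Sym_4$\\ \hline
$E_8$ & $C_2\times\Alt_4$,\ $C_2\times\Sym_4$,\
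 $\Alt_4\sd C_4={C_2}^{\cdot}\Sym_4$,\ $E_8\sd C_7$,\
 $E_8\sd(C_7\sd C_3)$,\ ${E_8}^{\cdot}\PSL_3(2)$\\ \hline
$E_9$ & $\Sym_3\wr C_2$;\ $E_9\sd L$ with
 $L=C_8,\ Q_8,\ SD_{16},\ \SL_2(3),\ \GL_2(3)$\\ \hline
$E_{16}$ & $E_4\times\Alt_4$,\ $\Alt_4\sd D_8={C_2}^{\cdot}(C_2\times\Sym_4)$,\
 $\Alt_4\times\Alt_4$,\ $\Alt_4\wr C_2$,\ $(\Alt_4\times\Alt_4)\sd C_2$;\
 $\FF_4^2\sd L$ with $L=C_3,\ \Sym_3,\ C_5,\ D_{10},\ C_5\sd C_4,\ \SL_2(4)$\\
 \hline
$C_4\times C_4$ & $R\sd\gen\omega=(C_4\times C_4)\sd C_3$,\
 $R\sd\gen{\omega,\sigma}=(C_4\times C_4)\sd\Sym_3$\\ \hline
$(C_4\times C_4)\sd C_2$ & $R\sd\gen{-\omega}={E_8}^{\cdot}\Alt_4$,\
 $R\sd\gen{-\omega,\sigma}={E_8}^{\cdot}\Sym_4$
\end{tabular}
\medskip
\caption{The groups in Case (1)(b).}\label{small}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{l||l|l|l}
Group & Fixity $2$ & Fixity $3$ & Fixity $4$\\ \hline\hline
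$\PSL_2(q)$, $q\ge4$ & $C_{(q\pm1)/d}$, & & for odd $q\ge7$:
 $C_{(q-\epsilon)/4}$,\\
 & $E_q\sd C_{(q-1)/d}$ & & $E_q\sd C_{(q-1)/4}$ if $\epsilon=1$\\
\quad also, $q=4,5$ & $\Sym_3$ & $E_4$ & \\
\quad also, $q=7$ & $\Alt_4$ & $C_7$, $\Sym_4$ & $\Sym_3$\\
\quad also, $q=8$ & & & $C_2$, $\Sym_3$, $D_{14}$, $D_{18}$\\
\quad also, $q=9$ & & $\Sym_4$, $\Alt_5$ & $\Sym_3$, $E_9$, $D_{10}$\\
\quad also, $q=11$ & & $\Alt_5$ & $\Alt_4$\\
\quad also, $q=13$ & & & $\Alt_4$\\ \hline
$\Alt_7$ & & $C_7$, $\PSL_2(7)$ & $C_5$, $\Alt_6$\\
$\Alt_8$ & & $C_7$ & \\
$\PSL_3(q)$, $q\ge3$ & $C_5$ if $q=4$ & $C_{(q^2+q+1)/(3,q-1)}$ & \\
$\PSL_4(3)$; $\PSL_4(5)$ & & $C_{13}$; $C_{31}$ & \\
$\PSU_3(q)$, $q\ge3$ & & $C_{(q^2-q+1)/(3,q+1)}$ & $3^{1+2}\sd C_8$ if $q=3$\\
$\PSU_4(3)$ & & $C_7$ & $C_5$\\
$\mathrm{PSp}_4(q)$, $q\ge3$ & & & $C_{(q^2+1)/d}$\\
$\Sz(q)$ & $C_{q-1}$, Borel & & $C_{q\pm\sqrt{2q}+1}$\\
$\mathrm P\Omega_8^-(q)$ & & & $C_{(q^4+1)/d}$\\
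${}^3D_4(q)$ & & & $C_{q^4-q^2+1}$\\
${}^2G_2(q)$ & & & order $\frac{q-1}2$ or $q^3\frac{q-1}2$\\
$\M_{11}$ & & $\M_{10}$ & $C_5$, $C_{11}\sd C_5$, $\PSL_2(11)$\\
$\M_{12}$ & & & $\M_{11}$\\
$\M_{22}$ & & $C_7$ & $C_5$, $C_{11}\sd C_5$\\
$J_1$ & & & $C_{15}$
\end{tabular}
\medskip
\caption{Point stabilisers in simple groups. Here $d=(2,q-1)$, and
$q\equiv\epsilon=\pm1\pmod4$.}\label{simple}
\end{table}

Section 2 contains the counting lemmas and the results that we quote, and
Section 3 the examples. Sections 4 and 5 treat $F$ and $E$, and Section 6
assembles the proof.

\section{Preliminaries}

\subsection{Counting fixed points.}
Let $f(g)$ be the number of fixed points of $g$. In a transitive action of $G$
with point stabiliser $H$ we have
\begin{equation}\label{fix}
f(g)=|C_G(g)|\cdot|g^G\cap H|\,/\,|H|.
\end{equation}

\begin{lemma}\label{basic}
Let $G$ be transitive with fixity at most $4$, and let $H=G_\alpha$.
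\begin{enumerate}[(a)]
\item Let $1\ne X\le H$. Every perfect subgroup of $N_G(X)$ lies in $H$. The
order of a semi-regular subgroup of $N_G(X)$ divides the number of fixed
points of $X$.
\item If a prime $r\ge5$ divides $|H|$, then $H$ contains a Sylow $r$-subgroup
of $G$.
\item Let $N\unlhd G$ and let $y\in N$ have prime order $r$. The number of
fixed points of $y$ on any $N$-orbit is congruent to $|\alpha^N|$ modulo $r$,
and even modulo $4$ if $r=2$ and $N$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N_G(X)$ permutes the at most four fixed points of $X$. This gives
(a). It also shows that all $r$-elements of $N_G(X)$ lie in $H$ if $r\ge5$,
and taking $X\in\mathrm{Syl}_r(H)$ gives (b). For (c), all $N$-orbits have the
same length, and a perfect group induces only even permutations.
\end{proof}

\begin{lemma}\label{seven}
Let $Y$ act with fixity at most $4$, and let $X\unlhd Y$ with
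$X_\alpha\neq1$. Then $X$ has at most seven orbits on $\alpha^Y$.
\end{lemma}

\begin{proof}
The $m$ orbits have length at most $|X|/2$. The orbit counting formula gives
$m|X|\le m|X|/2+4(|X|-1)$, so $m<8$.
\end{proof}

\begin{lemma}\label{quot}
Let $G$ be transitive, let $M\unlhd G$ be semi-regular, and let $\bar f(g)$ be
the number of $M$-orbits fixed by $g$. The stabiliser of $\alpha^M$ in $G/M$
is isomorphic to $G_\alpha$.
\begin{enumerate}[(a)]
\item If $G$ has fixity at most $4$, then so has $G/M$ on the $M$-orbits.
\item If $M\le Z(G)$ and $g$ has order prime to $|M|$, then
$f(g)=|M|\,\bar f(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabiliser is $MG_\alpha/M$. Each point of an $M$-orbit fixed by $g$ is
fixed by exactly one element of $Mg$. Hence
$\sum_{h\in Mg}f(h)=|M|\,\bar f(g)$, which gives (a). In (b), every
$h\in Mg\setminus\{g\}$ has a non-trivial power in $M$, so $f(h)=0$.
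\end{proof}

\subsection{Quoted results.}
Besides textbook material, and Schur multipliers and automorphism groups of
simple groups \cite{Atlas}, we use the following.
\begin{enumerate}[(Q1)]
\item Table~\ref{simple} lists the faithful, transitive, non-regular actions
of non-abelian simple groups with fixity at most $4$
(\cite{MW2,HW}, \cite[Theorem 1.1]{MW3}, \cite[Theorem 1.3]{BHMSW}). It is
\cite[Table 3]{Source}, with the entry $C_7$ for $\PSL_2(7)\cong\PSL_3(2)$
restored from \cite{MW3}.
\item Let $x$ be an automorphism of prime order $p$ of a non-abelian simple
group $S$ with $p\nmid|S|$. Then $S$ is of Lie type and $x$ is a field
automorphism, so $|C_S(x)|\ge6$ \cite[7.1.2 and 4.9.1]{GLS3}.
\item An involutory automorphism of a group $S$ inverts at most
$\sum_{\chi\in\mathrm{Irr}(S)}\chi(1)$ elements, by the twisted
Frobenius--Schur count \cite{KM}. The finite non-abelian simple subgroups of
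$\GL_3(\mathbb C)$ are $\Alt_5$ and $\PSL_2(7)$ \cite{Bl}.
\item A non-abelian $2$-group $Y$ with $|Y:Y'|=4$ is dihedral, semi-dihedral
or quaternion (Taussky, \cite[III.11.9]{Hu}). Its subgroups are $2$-generated,
and $\Aut(Y)$ is a $2$-group unless $Y\cong Q_8$.
\item An abelian normal $p$-subgroup that has a complement in a Sylow
$p$-subgroup has a complement in the whole group (Gasch\"utz,
\cite[I.17.4]{Hu}).
\end{enumerate}
Both (Q1) and (Q2) rest on the classification of the finite simple groups, and
the proofs of (Q1) use some machine calculations.

\section{Examples}

The fixity is attained on an element of prime order in $H$, so only such
elements need to be checked, usually by \eqref{fix}.

\begin{ex}\label{exone}
For Case (1)(a), take $G=C_2\times D_8$ with $H$ non-central of order $2$.

Next we realise all groups in Table~\ref{small}. Let $V$ be abelian and
$L\le\Aut(V)$. Let $\mathcal K$ be an $L$-orbit of non-trivial subgroups of
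index $3$ or $4$ with pairwise trivial intersections. Then $V\sd L$ acts
transitively on the cosets of the members of $\mathcal K$. A non-trivial
translation fixes at most four points. An element of $V\ell$, where
$1\neq\ell\in L$, fixes at most $\sum|C_{V/K}(\ell)|$ points, the sum being over
the $\ell$-invariant $K\in\mathcal K$. The following choices therefore give
fixity $4$.
\begin{itemize}
\item $V=\FF_3^2$ with all four lines and $L$ as in the table, or with the two
axes and $L=D_8$.
\item $V=\FF_2^3$ with all seven lines and $L=C_7$ or $C_7\sd C_3$, or with
the three axes and $L=C_3$ or $\Sym_3$.
\item $V=\FF_4^2$ with all five lines and $L=C_5$, $D_{10}$, $C_5\sd C_4$ or
$\SL_2(4)$.
\item $V=W\otimes W$, where $W=\FF_2^2$, with the three subspaces
$W\otimes w$. Here $L\le\GL(W)\times\GL(W)$ is $1\times C_3$,
$1\times\Sym_3$, a diagonal $C_3$ or $\Sym_3$, $C_3\times C_3$,
$C_3\times\Sym_3$, or $(C_3\times C_3)\sd C_2$ with the involution inverting
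both factors.
\item $V=R$ with the three subgroups $\gen{\omega^i}$ of $(R,+)$, and
$L=\gen\omega$ or $\gen{\omega,\sigma}$.
\end{itemize}
Five groups remain. In $\Sym_4$ take $H=\gen{(12)(34)}$, and in
$\Alt_4\sd C_4$ take a cyclic group $H$ that projects onto $\gen{(1234)}$. In
$R\sd\gen{-\omega}$ take $H=\gen{a\mapsto a+1,\ a\mapsto\omega-a}$, and in
$R\sd\gen{-\omega,\sigma}$ adjoin $a\mapsto\bar a+\omega$. In these four cases
the involutions of $F\cap H$ fix four points by \eqref{fix}, and an element
outside $F$ fixes at most one $F$-orbit.

Finally, ${E_8}^{\cdot}\PSL_3(2)$ is the group of monomial automorphisms of
the octonions $\mathbb H\oplus\mathbb H\ell$ \cite[Section 4.3]{Wi}. Let
$H=Q_8\sd\Sym_3$ consist of the maps
$a+b\ell\mapsto\varphi(a)+(u\varphi(b))\ell$, where $u\in Q_8$ and $\varphi$
lies in a fixed $\Sym_3\le\Aut(Q_8)$. Then $F$ has seven orbits of length $4$.
An element of order $3$ fixes just one of them. An involution $t\notin F$
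fixes three of them and induces odd permutations on two. It has no fixed point
in the third, because otherwise it would be conjugate into
$Q_8\setminus F$. So the fixity is $4$.
\end{ex}

\begin{ex}\label{exreg}
For (2)(a), take $G=C_4\times D_{10}$, with $H$ generated by a reflection.
Here $F=C_4\times C_5$, while the Sylow $2$-subgroups of $G$ have rank $2$.

For (2)(b), take $G=E\sd H$, so that $f(h)=|C_E(h)|$ for $h\in H$. In
$\Aut(E)=\Sym_5$, let $H$ be $\gen{(12)(34)}$, $O_2(\Alt_4)$ or $\gen{(1234)}$.
If $E=\Alt_5$, we may also take $\gen{(123),(12)(45)}$ or $\Alt_4$.
\end{ex}

\begin{ex}\label{expair}
Let $K<U<S$ with $|U:K|=2$, and let $z$ have order $2$. Let
$G=S\times\gen z$ and $H=K\cup(U\setminus K)z$. Then $S$ is transitive with
stabiliser $K$. Suppose that $S$ has one class of involutions and that
$U\setminus K$ contains exactly $i\geq1$ of them. If $t$ is one of these, then
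\eqref{fix} gives
\begin{equation}\label{tz}
f(tz)=|C_S(t)|\cdot i/|K|.
\end{equation}
For $(S,K,U)=(\Alt_5,C_3,\Sym_3)$ or $(\PSL_2(7),\Alt_4,\Sym_4)$ this is $4$,
and we obtain (2)(c)(iii). For (2)(e)(ii), let $K$ be as stated there and let
$U$ be $C_{(q-\epsilon)/2}$ or $E_q\sd C_{(q-1)/2}$. Then $S$ has fixity $4$,
and an element of $H\setminus K$ fixes at most two $\gen z$-orbits.
\end{ex}

\begin{ex}\label{exrest}
For (2)(c)(i) and (ii), take $\Sym_5$ and $\Alt_5\times C_2$, with
$H=\gen{(123)}$.

For (2)(d), take $\Sym_6$ on six points, and $\M_{10}$, $\PGL_2(9)$,
$\Aut(\Alt_6)$ with $H=\Alt_5,\Alt_5,\Sym_5$, respectively. Elements of $H$ of
prime order fix $4+0$, $2+2$, $3+0$ or $1+1$ points in the two $E$-orbits.

For (2)(e)(i), take $\M_{12}$ on twelve points. For (2)(e)(iii), take $G=E$
and lift a stabiliser of odd order from the fixity $2$ column of
Table~\ref{simple}; then Lemma~\ref{quot}(b) applies. For (2)(e)(iv), let
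$\GL_2(5)$ and its subgroup $G_0$ of index $2$ act on the non-zero vectors,
and let $G_0$ act on the cosets of a subgroup $\Sym_3$. In the last action,
elements of $H$ of order $2$ and $3$ fix $8\cdot3/6=4$ and $12\cdot2/6=4$
points.
\end{ex}

The following hypothesis holds for the rest of the paper.

\begin{hyp}\label{hyp}
$G$, $\Omega$, $\alpha$, $H$, $F$ and $E$ are as in Theorem~\ref{main}, and
$x\in H$ is an element of prime order with $f(x)=4$.
\end{hyp}

\section{The Fitting subgroup and its action}

In the first two subsections we suppose that $F_\alpha=F\cap H\ne1$. Then
$E\le H$ by Lemma~\ref{basic}(a), so $E=1$ and $C_G(F)\le F$. In particular,
\begin{equation}\label{GF}
G=F\quad\text{if $F$ and $\Aut(F)$ are $2$-groups.}
\end{equation}

\subsection{$F(G)$ not semi-regular, with long orbits.}
Here $\Delta=\alpha^F$ has at least five points. So $F$ acts faithfully on
$\Delta$.

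\begin{lemma}\label{twogroup}
$F$ is a $2$-group.
\end{lemma}

\begin{proof}
The group $Z=Z(F)$ is semi-regular and centralises $F_\alpha$, so $|Z|\le4$.
If the lemma fails, then $|Z|=3$ and $F$ is a $3$-group. Non-trivial elements
of $C_G(Z)$ then fix $0$ or $3$ points. Hence $x$ is an involution inverting
$Z$, and $|\Omega|$ is even. It follows that $C_H(Z)$ has odd order, so
$\gen x\in\mathrm{Syl}_2(H)$. Thus $x^G\cap H=x^H$, and $C_G(x)$ is transitive
on the four fixed points of $x$. Its normal $3$-subgroup $C_F(x)$ fixes all
four, and so $C_F(x)=1$. Now $x$ inverts $F$, and $F=Z$ is semi-regular, a
contradiction.
\end{proof}

\begin{lemma}\label{order}
$|H|$ divides $2^3\cdot3^2$, all subgroups of $F_\alpha$ are $2$-generated,
and $F$ has fixity $4$ on $\Delta$.
\end{lemma}

\begin{proof}
Let $P\in\mathrm{Syl}_2(H)$, so that $F_\alpha\le P$. Since
$|FP:P|=|\Delta|\ge8$, there is a chain $P<P_1<P_2<P_3\le FP$ with indices
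$2$. The sets $B_i=\alpha^{P_i}$ are $P$-invariant and have size $2^i$. The
group $P$ fixes $B_1$ pointwise. Its kernel on $B_2$ has index at most $2$ and
is semi-regular on $B_3\setminus B_2$. So $|P|\le8$. If $P$ were abelian of
order $8$, then it would be transitive on $B_3\setminus B_2$, and some
involution would fix this set and $B_1$ pointwise. This is impossible, so all
subgroups of $P$ are $2$-generated.

Next take an unrefinable chain $F_\alpha=X_0<X_1<\dots<F$ of $H$-invariant
subgroups. Normalisers grow in $F$, so $X_{i-1}\unlhd X_i$. By
Lemma~\ref{seven}, each index is $2$ or $4$. Let $j$ be minimal with
$|X_j:X_0|\ge8$. At most two of the first $j$ factors have order $4$. By
coprime action, an element of $H$ of odd order that centralises these $j$
factors fixes $\alpha^{X_j}$ pointwise, and hence is trivial. So the Sylow
subgroups of $H$ of odd order embed in $\Sym_3\times\Sym_3$.

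The fixity of $F$ on $\Delta$ is even. Assume that it is $2$. Then $F_\alpha$
is semi-regular on $B_2\setminus B_1$, so $F_\alpha=\gen t$ has order $2$ and
$|F:F'|\le|C_F(t)|\le4$. As $|F|\ge16$, (Q4) and \eqref{GF} give $G=F$. But
$G$ has fixity $4$.
\end{proof}

\begin{lemma}\label{rank}
Every subgroup $X$ of $F$ is generated by four elements. That is, $F$ has
sectional rank at most $4$.
\end{lemma}

\begin{proof}
Suppose first that $X_\beta\ne1$ for some $\beta\in\Omega$. Lemma~\ref{seven},
applied to $\Phi(X)X_\beta\unlhd X$, gives $|X:\Phi(X)X_\beta|\le4$. Since
$X_\beta$ is $2$-generated by Lemma~\ref{order}, the claim follows.

Now let $X$ be semi-regular. Going up from $X$ to $F$ in steps of index $2$,
we find $X\le M<Y=M\gen t$, where $M$ is semi-regular and $t$ is an involution
with a fixed point. Then $|C_M(t)|\le4$. So the set
$I=\{m^{-1}m^t\mid m\in M\}$ has at least $|M|/4$ elements, and $t$ inverts
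each of them. Put $N=\gen I=[M,t]$.

If $|M:N|\ge4$, then $N=I$ has index $4$ in $M$ and is inverted by $t$. Thus
$N$ is abelian, and it has rank at most $2$ because its involutions lie in
$C_M(t)$. So $X\cap N$ and $X/(X\cap N)$ are both $2$-generated. If
$|M:N|\le2$, then $|Y:Y'|\le4$, and $X$ is $2$-generated by (Q4).
\end{proof}

\subsection{$F(G)$ not semi-regular, with short orbits.}
Here the $F$-orbits $B_1,\dots,B_m$, which we call \emph{blocks}, have length
$b\in\{2,3,4\}$. We have $m\ge2$, and Lemma~\ref{seven} gives $m\le7$. Hence
$|\Omega|\le28$.

Let $K_i$ be the kernel of $F$ on $B_i$. Then $F/K_i$ is $C_2$, $C_3$, $C_4$,
$E_4$ or $D_8$, so $F$ is a $p$-group with $p\in\{2,3\}$. The group
$\bar G=G/F$ is transitive on the blocks, and $O_p(\bar G)=1$. If $F$ is
abelian, then $\bar G\le\Aut(F)$. We have $K_i\ne1$: either $K_i$ is a point
stabiliser in $F$, or $F/K_i\cong D_8$ and \eqref{GF} applies. If $b\ge3$,
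then any two of the $K_i$ meet trivially. If $b=2$, then $m\ge3$ and any three
of them meet trivially.

\begin{lemma}\label{F}
$F$ is $E_4$, $E_8$, $E_9$, $E_{16}$ or $C_4\times C_4$, or else the following
holds: $m=3$, $F/K_i\cong D_8$, and $F$ has a $G$-invariant subgroup
$A\cong C_4\times C_4$ of index $2$ such that every element of $F\setminus A$
inverts $A$ and acts as a reflection on each block.
\end{lemma}

\begin{proof}
If $b=2$, then $F$ embeds in $E_8$. Otherwise it embeds in
$F/K_1\times F/K_2$. As $K_1\ne1$ and \eqref{GF} excludes $C_4\times C_2$,
only the case $F/K_i\cong D_8$ needs an argument.

In this case $Z(F)$ embeds in $E_4$ and meets every $K_i$ non-trivially, so
$m\le3$. Let $\tau\neq1$ be an element of $G$ of odd order. Since $D_8$ is
self-normalising in $\Sym_4$, the element $\tau$ acts trivially on any block
that it fixes. So it fixes at most one block. Hence $m=3$, $Z(F)\cong E_4$,
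and $\tau$ permutes the involutions of $Z(F)$ transitively. It follows that
$F'=Z(F)$. This forces $|F:Z(F)|\ge8$, so $|K_i|\ge4$.

The groups $K_2$ and $K_3$ commute and embed in $F/K_1\cong D_8$. Their images
are therefore one and the same abelian group of order $4$. So
$A=K_1\times K_2$ contains $K_3$, is normal in $G$, and has index $2$ in $F$.
It induces a regular group on each block. If $A\cong C_4\times C_4$, we are
done. Otherwise $A\cong E_{16}$, and any $t\in F\setminus A$ is odd on each
block. Multiplying by an element of $A$, we make $t$ a transposition on $B_1$
and on $B_2$. Then $t^2=1$, so $t$ is a transposition on $B_3$ as well, and
$f(t)=6$.
\end{proof}

\begin{prop}\label{G}
$G$ and $F$ are as in Table~\ref{small}.
\end{prop}

\begin{proof}
We use two remarks.

(S) Let $A\unlhd G$ be an abelian $p$-group and let $T$ be an $r$-subgroup,
$r\ne p$, with $AT\unlhd G$ and $C_A(T)=1$. Then $G=A\sd N_G(T)$, by the
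Frattini argument.

(C) Let $F$ be an elementary abelian $2$-group, let $\bar G$ be $C_3$ or
$\Sym_3$, and let $T\in\mathrm{Syl}_3(G)$. Suppose that $V=[F,T]$ has order
$4$. Then $C=C_F(T)$ and $VT$ are normal in $G$ and meet trivially. Also $G/C$
is $\Alt_4$ or $\Sym_4$, and $P=G/VT$ contains $C$ with index $1$ or $2$,
respectively. So $G\cong C\times\Alt_4$ or $G\cong\Alt_4\sd P$.

\smallskip
\emph{Case $F\cong E_9$.} The $K_i$ are distinct lines of $F$, so $m\le4$. If
$m=2$, then $G\le\Sym_3\wr C_2$ contains $F$ and the transposition $x$, so
equality holds. If $m=3$, then $\bar G$ fixes the fourth line and has order
divisible by $3$, contrary to $O_3(\bar G)=1$. If $m=4$, then $4$ divides
$|\bar G|$, so $-1\in\bar G$ and $G$ splits over $F$ by (S). The group
$\bar G$ is the preimage of a transitive subgroup of $\PGL_2(3)\cong\Sym_4$.
So it is $C_8$, $Q_8$, $SD_{16}$, $\SL_2(3)$ or $\GL_2(3)$.

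\smallskip
\emph{Case $F\cong E_4$ or $E_8$.} Here $\bar G$ is $C_3$, $\Sym_3$, $C_7$,
$C_7\sd C_3$ or $\PSL_3(2)$. In the first two cases (C) shows that $G$ is
$\Alt_4$, $\Sym_4$, $C_2\times\Alt_4$, $C_2\times\Sym_4$ or $\Alt_4\sd C_4$.
The group $\Alt_4$ is excluded, since it would have $|H|=2$ and fixity $2$. In
the next two cases $G$ splits over $F$ by (S).

Let $\bar G\cong\PSL_3(2)$. We must show that $G$ does not split. The $K_i$
are not hyperplanes, as an involution of $F$ would lie in three of them. So
they are the seven subgroups of order $2$. Let $\alpha\in B_1$ and
$K_1=\gen v$. Choose a $2$-element $u\in H$ whose image in $\bar G$ has order
$4$. Then $u^2$ is a transvection on $F$ with $[F,u^2]=\gen v$, so it fixes
$B_1$ pointwise. Let $K_2$ be another subgroup of order $2$ in $C_F(u^2)$.
Then $u^2$ acts non-trivially on $F/K_2$, so it is odd on $B_2$. It has no
fixed point there, so it is a $4$-cycle, and $u$ has order at least $8$. The
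split extension lies in $\GL_4(2)$ and has no such $2$-element.

\smallskip
\emph{Case $F$ of exponent $4$.} Let $A\cong C_4\times C_4$ be $F$ itself or
the subgroup from Lemma~\ref{F}. An element of odd order that centralises
$\Omega_1(A)$ centralises $F$. So $\bar G$ acts faithfully on $\Omega_1(A)$,
and it is $C_3$ or $\Sym_3$. Let $T\in\mathrm{Syl}_3(G)$. Then $AT\unlhd G$
and $C_A(T)=1$, so $G=A\sd N$ with $N=N_G(T)$. The normal $2$-subgroup
$C_G(A)$ lies in $F$, so $N$ acts faithfully on $A$. We identify $A$ with $R$
and $T$ with $\gen\omega$. Then $N\cap F$ is $1$ or $\gen{-1}$. This settles
the case $\bar G\cong C_3$.

Otherwise take a $2$-element $s\in N\setminus F$. It inverts $T$, so it has
the form $a\mapsto u\bar a$, and $s^2=u\bar u\in N\cap F$. Assume that
$s^2\neq1$. Then $F\ne A$. The element $s$ fixes one of the three blocks, and
there it induces an element of $D_8$ whose square is a reflection. This is
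impossible, so $u\bar u=1$. The six units of norm $1$ in $R$ all have the form
$v/\bar v$. Taking $v$ as a new generator of $R$ turns $s$ into $\sigma$.

\smallskip
\emph{Case $F\cong E_{16}$.} Here $b=4$ and $m\le5$. For $i\ne j$ we have
$F=K_i\times K_j$, and $K_i$ is regular on $B_j$. We first prove two facts.

(i) \emph{A non-trivial element of $\bar G$ that fixes two blocks $B_i$, $B_j$
acts non-trivially on $F/K_i$.} Otherwise some preimage fixes $B_i$ pointwise.
After multiplication by an element of $K_i$, it also fixes a point of $B_j$.

(ii) \emph{Every involution $s\in\bar G$ satisfies $C_F(s)=[F,s]$, lifts to an
involution of $G$, and fixes at most two blocks.} Indeed, we have
$F\cong F/K_i\times F/K_j$, and for suitable $i,j$ the element $s$ either swaps
these factors or, by (i), acts non-trivially on both. This gives the first
claim. If $g$ is a preimage of $s$, then $g^2=[v,g]$ for some $v\in F$, and
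$gv$ is an involution. If $s$ fixed three blocks, then by (i) this involution
would be a transposition on each of them, and it would fix six points.

Let $m\le3$. By (i), the kernel of $\bar G$ on the blocks embeds in $\Sym_3$.
If $m=3$, this kernel has odd order by (ii). If $m=2$, then $O_2(\bar G)=1$
forces $\bar G\cong\Sym_3$. In both cases $\bar G$ has a normal Sylow
$3$-subgroup of order $3$ or $9$ and index at most $2$. Let
$T\in\mathrm{Syl}_3(G)$. There are three possibilities.
\begin{itemize}
\item $|T|=3$ and $|C_F(T)|=4$. By (ii), an involution of $\bar G$ acts
non-trivially on $C_F(T)$. So (C) gives $E_4\times\Alt_4$ or $\Alt_4\sd D_8$.
\item $|T|=3$ and $C_F(T)=1$. Then $F=\FF_4^2$, with $T$ acting by scalars. An
involution inverting $T$ is the field automorphism in a suitable basis. So (S)
gives $\FF_4^2\sd C_3$ or $\FF_4^2\sd\Sym_3$.
\item $|T|=9$. Then $FT\cong\Alt_4\times\Alt_4$, and $G$ splits over $F$ by
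(S). An involution of $\bar G$ swaps the two four-groups or, by (ii), acts
non-trivially on both. So $G$ is $\Alt_4\times\Alt_4$, $\Alt_4\wr C_2$ or
$(\Alt_4\times\Alt_4)\sd C_2$.
\end{itemize}

Let $m\ge4$. Write $F=W\oplus W$, with $K_1$, $K_2$ the summands and $K_3$ the
diagonal. Every further $K_i$ is the graph of an element of order $3$ in
$\GL(W)$. So the $K_i$ are four or five of the five lines of $\FF_4^2$, and
$\bar G\le\GaL_2(4)$. If $m=4$, then $\bar G$ lies in the stabiliser of the
fifth line, which has order $72$ and a normal four-group. As $O_2(\bar G)=1$,
the order of $\bar G$ divides $18$, contrary to transitivity on four blocks.

So $m=5$. An element of order $3$ cannot fix all five blocks, so $\bar G$ is a
transitive subgroup of $\Sym_5$. By (ii) it contains no transposition. If it is
$C_5$, $D_{10}$ or $C_5\sd C_4$, then $G$ splits by (S), and $\bar G$ is unique
up to conjugacy in $\GaL_1(16)$. Otherwise
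\[
\bar G=\SL_2(4)=\gen{s,t\mid s^2=t^3=(st)^5=1}.
\]
Lift $s$ and $t$ to elements of order $2$ and $3$. Then
$(st)^5\in C_F(st)=1$, so these lifts generate a complement to $F$.
\end{proof}

\subsection{$F(G)$ semi-regular.}

\begin{lemma}\label{semireg}
If $F$ is semi-regular and $F\ne O_2(G)\times O_3(G)$, then all Sylow
subgroups of $H$ have rank $1$.
\end{lemma}

\begin{proof}
We have $O_r(G)\ne1$ for some prime $r\ge5$. By Lemma~\ref{basic}(a),
non-trivial elements of $H$ act fixed point freely on $O_r(G)$. So $H$ is a
Frobenius complement.
\end{proof}

\section{The components and their action}

In this section $E\ne1$. By Lemma~\ref{basic}(a), $C_G(E)$ is semi-regular. We
use the standard inequality $|C_{L/Z(L)}(y)|\le|C_L(y)|$ for an automorphism
$y$ of a group $L$.

\subsection{Uniqueness and semi-regular components.}

For involutions, the next lemma also follows from a theorem of Potter
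\cite{Po}. The use of character degree sums in this context is well known; see
\cite{MN}.

\begin{lemma}\label{A5}
Let $L$ be quasi-simple, and let $y$ be an automorphism of prime order such
that $|C_L(y)|$ divides $4$. Then $y$ is an involution, $L$ is $\Alt_5$ or
$\SL_2(5)$, and $|C_L(y)|=4$.
\end{lemma}

\begin{proof}
Let $S=L/Z(L)$, so that $|C_S(y)|\le4$. If $y$ had odd order, then this order
would not divide $|L|$, contrary to (Q2). So $y$ is an involution, and it
inverts the elements $s^{-1}s^y$ of $S$. There are at least $|S|/4$ of these.
Hence (Q3) gives
\[
\sum_{\chi\in\mathrm{Irr}(S)}\chi(1)\,(\chi(1)-4)\le0 .
\]
The trivial character contributes $-3$, and a degree above $4$ contributes at
least $5$. If no degree were $2$ or $3$, then all non-trivial degrees would be
$4$, and $|S|$ would be both odd and divisible by $4$. So $S$ is $\Alt_5$ or
$\PSL_2(7)$, by (Q3). Involutory automorphisms centralise $4$ or $6$ elements
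of the first group, and $6$ or $8$ of the second. The lemma follows.
\end{proof}

\begin{prop}\label{one}
$E$ is quasi-simple.
\end{prop}

\begin{proof}
Assume that $L_1\ne L_2$ are components. If one component fixed a point, then
by Lemma~\ref{basic}(a) all the others would fix it too, and so would $E$.
Thus no component fixes a point, and by the same lemma the centraliser of each
component is semi-regular. In particular, all components are semi-regular. By
Lemma~\ref{basic}(b), $E\cap H$ is a $\{2,3\}$-group, and hence soluble.

Let $p$ be the order of $x$. If $x$ moved a component $L$, then the elements
$l\,l^x\cdots l^{x^{p-1}}$ with $l\in L$ would form a non-trivial perfect
subgroup of $C_E(x)$, and hence of $E\cap H$. So $x$ normalises $L_1$ and
$L_2$. By Lemma~\ref{A5}, each $L_i$ is $\Alt_5$ or $\SL_2(5)$, and
$|C_{L_i}(x)|=4$. For $D=L_1L_2$ this gives $|C_D(x)|\ge8$, so $D_\alpha\ne1$.

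By Lemma~\ref{quot}, $D/Z(D)\cong\Alt_5\times\Alt_5$ acts with fixity at most
$4$ on the $Z(D)$-orbits in $\alpha^D$. Its point stabiliser $K\cong D_\alpha$
meets both factors trivially, because $L_iZ(D)$ is semi-regular. So $K$ is
$C_2$, $E_4$, $\Sym_3$, $C_3$ or $\Alt_4$, and elements of $K$ of equal order
are conjugate in $D/Z(D)$. By \eqref{fix}, an involution fixes $8$, $12$ or
$8$ points in the first three cases, and an element of order $3$ fixes $6$
points in the last two. This is a contradiction.
\end{proof}

\begin{lemma}\label{Ereg}
If $E$ is semi-regular, then (2)(b) holds.
\end{lemma}

\begin{proof}
By Lemmas~\ref{basic}(a) and \ref{A5}, $E$ is $\Alt_5$ or $\SL_2(5)$, and $x$
is an involution. We have $|C_E(h)|\le4$ for all $h\in H\setminus\{1\}$. So $H$
is a subgroup of even order of $\Aut(E)\cong\Sym_5$ that contains no $5$-cycle
and no transposition. Thus $H$ is $C_2$, $E_4$, $C_4$, $\Sym_3$ or $\Alt_4$. An
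automorphism of order $3$ centralises six elements of $\SL_2(5)$, which
excludes the last two groups for this $E$.
\end{proof}

\subsection{Components with non-trivial point stabilisers.}

From now on $K=E\cap H\ne1$. Put $\Delta=\alpha^E$ and $Z=Z(E)$. Since $E$ is
perfect, $|\Delta|\ge5$. Let $k$ be the fixity of $E$ on $\Delta$. Then
$k\in\{2,3,4\}$, because $E$ is not a Frobenius group.

The semi-regular group $C_G(E)$ centralises $K$, so it has order at most $4$.
Hence $F=C_G(E)$, this group is abelian, and $G/F\le\Aut(E)$. Let $F_0$ be the
stabiliser of $\Delta$ in $F$. An element of $E$ with $k$ fixed points in
$\Delta$ has $k$ fixed points in each $F$-translate of $\Delta$. Therefore
\begin{equation}\label{F0}
|F_0|\text{ divides }k\qquad\text{and}\qquad k\cdot|F:F_0|\le4 .
\end{equation}

\begin{lemma}\label{centre}
Suppose that $Z\ne1$. Then $|Z|=2$, $k=4$, $|K|$ is odd, and $S=E/Z$ has
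fixity $2$ on the set $\Lambda$ of $Z$-orbits in $\Delta$. Moreover, $E$ is
$\SL_2(q)$ with $q$ odd, $C_2.\Sz(8)$ or $C_2.\PSL_3(4)$.
\end{lemma}

\begin{proof}
The group $Z$ is a $p$-group with $p\in\{2,3\}$, and $p$ divides the order of
the Schur multiplier of $S$. By Lemma~\ref{quot}, the pair $(S,K)$ is in
Table~\ref{simple}. By (Q5), the image of $K$ contains no Sylow $p$-subgroup
of $S$. We claim that $p\nmid|K|$, and we assume otherwise.

If $p=3$, then the table leaves $S\cong\Alt_6$ with $K\cong\Sym_3$, $\Sym_4$
or $\Alt_5$, and $S\cong\Alt_7$ with $K\cong\PSL_2(7)$. So $|\Lambda|$ is
$60$, $15$ or $6$. By Lemma~\ref{basic}(c), an involution of $K$ fixes at
least two points of $\Lambda$. By Lemma~\ref{quot}(b), it fixes at least six
points of $\Delta$.

If $p=2$, then $S\not\cong\PSL_2(q)$, because the only involution of
$\SL_2(q)$, for odd $q$, is central. The table leaves $\Alt_7$ on $7$ or $15$
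points and $\M_{12}$ on $12$ points. In each case an element of $K$ of order
$3$ fixes at least three points of $\Lambda$, and hence at least six of
$\Delta$. This proves the claim.

By Lemma~\ref{quot}(b), $k$ is now $|Z|$ times the fixity of $S$ on $\Lambda$.
So both factors are $2$. The last assertion follows from the fixity $2$ column
of the table and the Schur multipliers.
\end{proof}

\begin{lemma}\label{pairs}
Let $S$ be non-abelian simple and let $z$ have order $2$. Suppose that
$S\times\gen z$ acts faithfully with fixity at most $4$, and that $S$ is
transitive with $J=S_\beta\ne1$. Let $U$ be the stabiliser of
$\{\beta,\beta^z\}$ in $S$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $S\cong\PSL_2(q)$ with $q\ge7$ odd, $S$ has fixity $4$, and $(J,U)$ is
$(C_{(q-\epsilon)/4},C_{(q-\epsilon)/2})$ or
$(E_q\sd C_{(q-1)/4},E_q\sd C_{(q-1)/2})$.
\item $S$ has fixity $2$, and some element of $Sz$ fixes four points. Either
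$S\cong\Alt_5$ and $J$ is $C_2$, $C_3$ or $C_5$, or $S\cong\PSL_2(7)$ and
$J\cong\Alt_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|U:J|=2$, and the action is that of Example~\ref{expair}. By
Lemma~\ref{quot}, both $J$ and $U$ occur for $S$ in Table~\ref{simple}. Apart
from those in (a), the table contains only the following inclusions of index
$2$:
\[
\begin{array}{l|l|c}
S & J<U & f(tz)\\ \hline
\Alt_5 & C_2<E_4,\ \ C_3<\Sym_3,\ \ C_5<D_{10} & 4\\
\PSL_2(7) & \Alt_4<\Sym_4 & 4\\
\PSL_2(7) & C_3<\Sym_3 & 8\\
\PSL_2(8) & C_7<D_{14},\ \ C_9<D_{18} & 8\\
\PSL_2(9) & C_5<D_{10},\ \ E_9<E_9\sd C_2 & 8
\end{array}
\]
Here $t$ is an involution in $U\setminus J$, and the last column comes from
\eqref{tz}. Only the first two rows are possible.
\end{proof}

\subsection{Components of fixity $2$, $3$ or $4$.}

\begin{lemma}\label{two}
If $k=2$, then (2)(c) holds.
\end{lemma}

\begin{proof}
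By Lemma~\ref{centre} and (Q1), $E$ is $\PSL_2(q)$, $\Sz(q)$ or $\PSL_3(4)$.
If $F=1$, we have (i). If $F_0\ne1$, then $|F_0|=2$ by \eqref{F0}, and
Lemma~\ref{pairs}(b) applies to $E\times F_0$ on $\Delta$. So $E$ is $\Alt_5$
or $\PSL_2(7)$, and some element of $EF_0$ fixes four points of $\Delta$. As
$F$ centralises this element, $F=F_0$. This is (iii).

Finally, let $F_0=1\ne F$. Then $|F|=2$ by \eqref{F0}. Take $y\in E$ of prime
order with two fixed points in $\Delta$. By Lemma~\ref{basic}(c), it fixes at
least two points in every $E$-orbit. So there are exactly two $E$-orbits, and
$F$ swaps them. If $A$ is the stabiliser of $\Delta$ in $G$, then
$G=A\times F$ and $A\cong G/F$ is almost simple. Each element of $A$ has
equally many fixed points in the two orbits. This is (ii).
\end{proof}

\begin{lemma}\label{three}
If $k=3$, then (2)(d) holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{centre}, $E$ is simple, and by \eqref{F0}, $F=F_0$ has order $1$
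or $3$. By Table~\ref{simple}, either $|K|$ is prime to $6$ or
$|\Delta|\in\{6,7,11,15\}$.

Assume that $|K|$ is prime to $6$. Some element of $E$ of prime order at least
$5$ fixes three points of $\Delta$. By Lemma~\ref{basic}(c), it does so in
every $E$-orbit, so $\Delta=\Omega$. An element of $C_E(x)$ that fixes one
fixed point of $x$ has order prime to $6$. So it fixes all four, and it is
trivial because $k=3$. Hence $|C_E(x)|$ divides $4$, and $E\cong\Alt_5$ by
Lemma~\ref{A5}. But then $K\cong E_4$, a contradiction.

Assume that $|\Delta|\in\{7,11,15\}$. An involution of $E$ fixes at least
three points in each $E$-orbit, so again $\Delta=\Omega$. The order of $x$
divides $|\Omega|-4$ and is therefore odd. So $x$ centralises $F$, and $F=1$
by Lemma~\ref{basic}(a). In all these cases $\mathrm{Out}(E)$ is a $2$-group,
so $x\in E$, contrary to $k=3$.

Thus $|\Delta|=6$ and $E\cong\Alt_6$. The group $F$ acts on $\Delta$ and
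centralises $E$, so $F=1$. An involution of $E$ fixes two points in each
$E$-orbit, so there are at most two orbits. If there is one, then
$G\cong\Sym_6$. If there are two, then the two actions of $E$ are
inequivalent, since otherwise a $3$-cycle would fix six points. So
$G\le\Aut(\Alt_6)$ is not contained in $\Sym_6$, which gives (ii).
\end{proof}

\begin{lemma}\label{four}
If $k=4$, then (2)(e) holds.
\end{lemma}

\begin{proof}
By \eqref{F0}, $F=F_0$ has order $1$, $2$ or $4$. If $F=1$, then (Q1) gives
(i). If $|F|=2$, then Lemma~\ref{pairs}(a) gives (ii) when $Z=1$, and
Lemma~\ref{centre} gives (iii) when $Z\ne1$. So let $|F|=4$.

Assume that $Z=1$, and take $F_1\le F$ of order $2$. Then
Lemma~\ref{pairs}(a) holds for $E\times F_1$ on $\Delta$, with a pair $(K,U)$.
By Lemma~\ref{quot}, Lemma~\ref{pairs} also applies to $E\times F/F_1$ on the
$F_1$-orbits in $\Delta$, now with $J=U$. But no group $U$ from part (a)
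occurs as a group $J$ for the same simple group.

So $Z\ne1$. Apply Lemma~\ref{pairs} to $E/Z\times F/Z$ on the $Z$-orbits in
$\Delta$. By Lemma~\ref{centre}, part (b) holds with $J\cong K$ of odd order.
Hence $E\cong\SL_2(5)$, and $K$ is $C_3$ or $C_5$. Being a Sylow subgroup of
$E$, the group $K$ fixes a point in every $E$-orbit. It already fixes four
points of $\Delta$, so $\Delta=\Omega$ and $G=EH$.

Now $G/F$ is $\Alt_5$ or $\Sym_5$, and $H$ embeds in the normaliser in $G/F$
of the image of $K$. As $|H|=|K|\cdot|G:E|$, it maps onto this normaliser. If
$G/F\cong\Alt_5$, then $H$ is $\Sym_3$ or $D_{10}$, and $G=E\sd\gen t$ for an
involution $t\in H$.

Let $G/F\cong\Sym_5$. If $|K|=3$, then some $s\in H$ maps to a transposition
and inverts $K$. Then $C_E(s)\cap H=1$ and $|C_E(s)|\ge6$, so $f(s)\geq6$.
Therefore $|K|=5$, $H\cong C_5\sd C_4$, and $G=E\sd\gen h$ with $h\in H$ of
order $4$. All elements of order $4$ in $\Aut(E)\cong\PGL_2(5)$ are conjugate
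to the image of $\mathrm{diag}(2,1)$. Hence $G\cong\GL_2(5)$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Suppose that $F\cap H\ne1$. Then $E=1$, as noted at the start of Section~4. If
$|\alpha^F|\ge5$, then Lemmas~\ref{twogroup}--\ref{rank} give (1)(a).
Otherwise $|\Omega|\le28$, and Proposition~\ref{G} gives (1)(b).

Suppose that $F\cap H=1$. Then $F$ is semi-regular, and Lemma~\ref{semireg}
gives the general assertion in (2). If $E=1$, we have (2)(a). Otherwise $E$ is
quasi-simple by Proposition~\ref{one}. According as its fixity on $\alpha^E$
is $0$, $2$, $3$ or $4$, Lemma~\ref{Ereg}, \ref{two}, \ref{three} or
\ref{four} gives (2)(b), (c), (d) or (e).

Every case occurs, by Examples~\ref{exone}--\ref{exrest}. \qed

\end{document}
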